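\documentclass[twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A sharp existence criterion for E\"{o}tv\"{o}s branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A brane whose tension $\lambda$ grows as the Universe cools must draw energy from its own matter or from the fifth dimension. We determine which laws $\lambda(a)$ can be sustained forever when the 5D mass and the 5D pressure normal to the brane are non-negative. (a) For a conserved cosmological fluid the necessary and sufficient condition is $\int a^{4}d\lambda<\infty$. Necessity holds for any spatial curvature, for asymmetric embeddings and for otherwise arbitrary 5D matter. If a fluid with $p\geq w\rho$ may exchange energy freely, the sharp exponent is $3(1+w)$, for $w\leq1/3$. The linear E\"{o}tv\"{o}s law fails these tests. In its original Vaidya--Anti de Sitter setting, eternal expansion drives the 5D mass to $-\infty$. (b) For every law obeying the criterion we construct all such cosmologies in that setting. Exactly one of them exhausts the 5D mass. We give the Hubble rate in closed form, with an error bound valid at all times. (c) The laws $\lambda\propto1-(T/T_{c})^{\nu}$ with $\nu>5$ realize the whole E\"{o}tv\"{o}s scenario: birth at zero tension, a single transition to acceleration, and an exactly Anti de Sitter final state. They allow $T_{c}$ of a few TeV, whereas the linear law needs $T_{c}\gtrsim10^{47}$ GeV.
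\end{abstract}

\maketitle

\section{Introduction}

In brane-world gravity the observable Universe is a hypersurface of a curved 5-dimensional (5D) space-time \cite{RS2,Review}. Its 4D gravitational coupling and cosmological term are both set by the brane tension $\lambda$ \cite{SMS},
\begin{equation}
6\kappa^{2}=\widetilde{\kappa}^{4}\lambda,\qquad
2\Lambda_{0}=\kappa^{2}\lambda+\widetilde{\kappa}^{2}\widetilde{\Lambda}.
\end{equation}
Here $\widetilde{\kappa}^{2}$ is the 5D coupling and $\widetilde{\kappa}^{2}\widetilde{\Lambda}=-6/\ell^{2}$ the 5D cosmological constant. Laboratory tests of Newton's law require $\ell\lesssim0.1$ mm \cite{Review}.

Gergely developed the dynamics of branes with variable tension \cite{Var} and applied it to the E\"{o}tv\"{o}s law $\lambda\propto T_{c}-T$ of fluid membranes \cite{Eot}. In that model the brane is born with zero tension at the temperature $T_{c}$. The tension then grows by absorbing radiation from a Vaidya--Anti de Sitter (VAdS5) space-time. A numerical solution showed deceleration followed by acceleration, with the 5D mass falling to zero. It was proposed that the 5D space-time is Anti de Sitter (AdS5) from then on.

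Later work treated two-brane models \cite{TwoBrane}, black strings \cite{String}, inflation and reheating from a decaying tension \cite{WCH}, particular exact solutions \cite{Exact} and fits to cosmological data \cite{Fits}. These studies select a tension law or a form of the solution. To our knowledge none of them determines which laws can be sustained.

Our tools come from the theory of branes with constant tension. Radiating and irradiated branes in VAdS5 were studied in Refs.~\cite{LSR,LMS,Irr}, and the local mass balance in Ref.~\cite{MS}. Closest to our general argument is the work of Apostolopoulos and Tetradis \cite{AT}. They derived the Raychaudhuri equation for arbitrary 5D matter and showed that the fifth dimension can drive acceleration only through negative mass or negative normal pressure. We show that excluding these two possibilities also limits the growth of the tension, and we find the exact limit.

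In Sec.~II we define the class of tension laws. The necessary conditions are derived in Sec.~III. In Sec.~IV we solve the VAdS5 model for all laws that satisfy them. Section V applies the results to the E\"{o}tv\"{o}s law and to a viable replacement, and Sec.~VI concludes. The notation follows Ref.~\cite{Eot} where possible.

\section{E\"{o}tv\"{o}s branes}

Let $a_{\min}$ be the scale factor at birth and $\lambda_{lt}$ the late-time tension, with corresponding cosmological term $\Lambda_{lt}$. With $\mathcal{T}=6/\widetilde{\kappa}^{2}\lambda_{lt}$, the cosmological time $\tau$ and the 5D mass function $m$, we use the variables of Ref.~\cite{Eot},
\begin{equation}
x=\frac{a}{a_{\min}},\quad t=\frac{\tau}{\mathcal{T}},\quad
y=\frac{m\mathcal{T}^{2}}{a_{\min}^{4}},\quad
L=\frac{\Lambda_{lt}\mathcal{T}^{2}}{3}.
\end{equation}
We assume $0<L<1$ and write $b=1-L=\mathcal{T}^{2}/\ell^{2}$, so that $\mathcal{T}<\ell$. From now on $\lambda$, the fluid density $\rho$ and the pressure $p$ are measured in units of $\lambda_{lt}$. A dot denotes $d/dt$, a subscript $N$ denotes $d/d\ln x$, and $H=\dot{x}/x$.

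A \emph{tension law} is any continuous, piecewise $C^{1}$, non-decreasing function $\lambda(x)$ on $[1,\infty)$ with $\lambda(1)=0$ and $\lambda(\infty)=1$. For every such law $\kappa^{2}$ rises from zero, and $\Lambda_{0}\mathcal{T}^{2}/3=\lambda^{2}-b$ rises from $-b$ to $L$.

We introduce the deficit $\delta=1-\lambda$ and the moments
\begin{equation}
J_{\gamma}=\int_{1}^{\infty}x^{\gamma}d\lambda
=1+\gamma\int_{1}^{\infty}x^{\gamma-1}\delta\,dx,\quad\gamma>0.
\label{J}
\end{equation}
The second form follows by inserting $x^{\gamma}=1+\gamma\int_{1}^{x}s^{\gamma-1}ds$ and exchanging the integrations. It holds also when both sides diverge.

With $T=T_{c}/x$, our main example is
\begin{equation}
\lambda=1-x^{-\nu}=1-(T/T_{c})^{\nu}.
\label{power}
\end{equation}
The E\"{o}tv\"{o}s law is the case $\nu=1$, and every member of the family is linear in $T_{c}-T$ near $T_{c}$. The moment $J_{\gamma}$ equals $\nu/(\nu-\gamma)$ for $\nu>\gamma$ and diverges otherwise.

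\section{Cosmology}

On each side of the brane we allow any metric with cosmological symmetry, $q_{AB}dz^{A}dz^{B}+r^{2}d\Sigma_{k}^{2}$. Here $q_{AB}$ is a 2D Lorentzian metric and $d\Sigma_{k}^{2}$ a 3-metric of constant curvature $k$. Both sides have the same $\ell$. In dimensionful form, the mass function is defined by
\begin{equation}
q^{AB}\partial_{A}r\,\partial_{B}r=k+\frac{r^{2}}{\ell^{2}}-\frac{2m}{r^{2}}.
\label{mdef}
\end{equation}
The 5D Einstein equation implies the unified first law \cite{Hayward,MN},
\begin{equation}
\partial_{A}m=\frac{\widetilde{\kappa}^{2}}{3}r^{3}
\left(\widetilde{T}_{A}{}^{B}-\delta_{A}^{B}\,\widetilde{T}_{C}{}^{C}\right)\partial_{B}r,
\label{first}
\end{equation}
where $\widetilde{T}$ is the 5D energy-momentum tensor and the trace is 2-dimensional.

The brane lies at $r=a$ and has velocity $u$. On the side $I=\pm$, let $n_{I}$ be the unit normal pointing out of the 5D region. Define $\sigma_{I}=\mathcal{T}n_{I}(r)/a$, the energy flux onto the brane $Q_{I}$, and the normal pressure $P_{I}$:
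\begin{equation}
Q_{I}=-\frac{\widetilde{\kappa}^{2}\mathcal{T}^{2}}{3}\widetilde{T}(u,n_{I}),\quad
P_{I}=\frac{\widetilde{\kappa}^{2}\mathcal{T}^{2}}{3}\widetilde{T}(n_{I},n_{I}).
\end{equation}
We absorb $\mathcal{T}^{2}/a_{\min}^{2}$ into $k$ and set $K=H^{2}+k/x^{2}$ and $U_{I}=2y_{I}/x^{4}$. Evaluating Eq.~(\ref{mdef}) on the brane and contracting Eq.~(\ref{first}) with $u$ gives
\begin{align}
\sigma_{I}^{2}&=K+b-U_{I},\label{F}\\
\dot{y}_{I}&=-x^{4}\left(\sigma_{I}Q_{I}+HP_{I}\right).\label{M}
\end{align}
The junction condition and the energy balance on the brane are \cite{Var}
\begin{align}
\overline{\sigma_{I}}&=\sigma\equiv\lambda+\rho,\label{junc}\\
\dot{\sigma}+3H(\rho+p)&=\overline{Q_{I}},\label{bal}
\end{align}
where a bar averages over the two sides.

We call a solution \emph{admissible} if, along the brane,
\begin{equation}
H>0,\quad\rho\geq0,\quad\sigma_{I}>0,\quad y_{I}\geq0,\quad P_{I}\geq0,
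\label{adm}
\end{equation}
and \emph{eternal} if it extends to $x\rightarrow\infty$. The condition $\sigma_{I}>0$ means that interior regions are glued together, as in the Randall--Sundrum model. In planar VAdS5, a negative mass makes $r=0$ a time-like curvature singularity visible from the brane. Finally, $P_{I}\geq0$ holds for null dust, for any gas of particles and for any perfect fluid with non-negative density and pressure. The fluxes $Q_{I}$ are unrestricted.

Differentiating Eq.~(\ref{F}) and using Eq.~(\ref{M}), we find
\begin{equation}
\dot{\sigma}_{I}-Q_{I}=\frac{H}{\sigma_{I}}\left(\frac{K_{N}}{2}+2U_{I}+P_{I}\right).
\end{equation}
By Eq.~(\ref{bal}) the average of the left side is $-3H(\rho+p)$, so the fluxes drop out. Let $\hat{\sigma}$ be the harmonic mean of $\sigma_{\pm}$. Equations (\ref{F}) and (\ref{junc}) give $\overline{U_{I}/\sigma_{I}}=(K+b)/\hat{\sigma}-\sigma$, and hence
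\begin{equation}
K_{N}=-6\hat{\sigma}(\rho+p)-4\left(K+b-\hat{\sigma}\sigma\right)
-2\hat{\sigma}\,\overline{P_{I}/\sigma_{I}}.
\label{Ray}
\end{equation}
For a symmetric embedding and constant tension this is the Raychaudhuri equation of Ref.~\cite{AT}. On an admissible solution $\hat{\sigma}\leq\sigma$ and $K+b\geq\sigma_{\pm}^{2}$, so
\begin{equation}
K+b\geq\sigma^{2}\geq\hat{\sigma}\sigma,\qquad K+b\geq\lambda^{2}.
\label{order}
\end{equation}

Suppose that $p\geq w\rho$ with $-1<w\leq1/3$, and put $\gamma=3(1+w)\leq4$. Then Eqs.~(\ref{Ray}) and (\ref{order}) give
\[
K_{N}\leq-2\gamma\hat{\sigma}\rho-\gamma(K+b-\hat{\sigma}\sigma)
=-\gamma\left[K+b-\hat{\sigma}(\lambda-\rho)\right].
\]
Now $\hat{\sigma}(\lambda-\rho)\leq\lambda^{2}$. This is trivial if $\lambda<\rho$, and otherwise follows from $\hat{\sigma}\leq\lambda+\rho$. Therefore
\begin{equation}
K_{N}\leq-\gamma\left(K+b-\lambda^{2}\right)\leq0.
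\label{key}
\end{equation}

Since $K$ does not increase, $K(x)+b\geq K(x_{1})+b\geq\lambda^{2}(x_{1})$ at any later $x_{1}$. Inserting this into Eq.~(\ref{key}), with $K_{N}=2(\dot{H}-k/x^{2})$, yields
\begin{equation}
\lambda^{2}(x_{1})-\lambda^{2}(x)\leq\frac{2}{\gamma}\left(\frac{k}{x^{2}}-\dot{H}(x)\right),\quad x_{1}\geq x.
\label{growth}
\end{equation}
Thus the value of $\dot{H}$ at one instant bounds all subsequent growth of the tension. Only admissibility between $x$ and $x_{1}$ was used.

For an eternal solution, letting $x_{1}\rightarrow\infty$ gives $K\geq L$. Equation (\ref{key}) also implies
\begin{equation}
\left[x^{\gamma}(K-L)\right]_{N}\leq-\gamma x^{\gamma}(1-\lambda^{2})\leq-\gamma x^{\gamma}\delta.
\end{equation}
The bracket is non-negative, so integration and Eq.~(\ref{J}) show that $J_{\gamma}\leq1+K(1)-L<\infty$.

Conversely, let $J_{\gamma}<\infty$. Take a flat brane embedded symmetrically in AdS5, so that $y_{I}=Q_{I}=P_{I}=0$, and choose
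\begin{equation}
p=w\rho,\qquad\rho=x^{-\gamma}\int_{x}^{\infty}s^{\gamma}d\lambda(s).
\end{equation}
This solves Eq.~(\ref{bal}). Since $\rho\geq\delta$, we have $\sigma\geq1$ and $H^{2}=\sigma^{2}-b\geq L$, so the solution is eternal and admissible. We have proved:

\medskip
\noindent\textbf{(A)} \emph{Let $-1<w\leq1/3$. A tension law has an eternal admissible solution with $p\geq w\rho$ if and only if $J_{3(1+w)}<\infty$.}
\medskip

The condition is stronger when the fluid is conserved, as it is in Ref.~\cite{Eot}. Let $\rho_{N}=-3(\rho+p)$ with $0\leq p\leq\rho$, and define $Z=K+b-\sigma^{2}\geq0$. Using $\sigma_{N}=\lambda_{N}-3(\rho+p)$ in Eq.~(\ref{Ray}), we obtain
\begin{equation}
Z_{N}+4Z\leq-2\sigma\lambda_{N}+2(\sigma-\hat{\sigma})\left[3(\rho+p)-2\sigma\right].
\end{equation}
On an eternal solution $\rho\rightarrow0$ and $\lambda\rightarrow1$. Beyond some $x_{2}$ we therefore have $2\rho\leq\lambda$ and $\lambda\geq1/2$, and the last term is non-positive. Then $(x^{4}Z)_{N}\leq-x^{4}\lambda_{N}$, which gives
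\begin{equation}
\int_{x_{2}}^{\infty}x^{4}d\lambda\leq x_{2}^{4}Z(x_{2})<\infty.
\end{equation}
Together with the construction of the next section, this proves:

\medskip
\noindent\textbf{(B)} \emph{A tension law has an eternal admissible solution with a conserved fluid, $0\leq p\leq\rho$, if and only if $J_{4}<\infty$.}

\section{Analytic solution}

We now adopt the setting of Ref.~\cite{Eot}, but with any law obeying $J_{4}<\infty$. The brane is flat and symmetrically embedded. It carries a conserved fluid with $0\leq p\leq\rho$ and initial density $R=\rho(1)>0$, so $\rho(x)$ is a given positive function decreasing to zero. In rescaled coordinates the 5D metric is
\begin{equation}
d\widetilde{s}^{2}=-f\,dv^{2}-2\,dv\,dr+r^{2}d\mathbf{x}^{2},\quad
f=br^{2}-\frac{2y(v)}{r^{2}}.
\label{Vaidya}
\end{equation}
For the absorbed null dust $P=Q$, and conservation of the fluid requires $Q=\dot{\lambda}\geq0$. With $W=\sigma+H$, Eqs.~(\ref{F}) and (\ref{M}) become
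\begin{equation}
H^{2}=\sigma^{2}-b+\frac{2y}{x^{4}},\qquad
\frac{dy}{dx}=-x^{4}W\frac{d\lambda}{dx}.
\label{sys}
\end{equation}
For $\lambda=1-1/x$ this is the system integrated numerically in Ref.~\cite{Eot}.

The brane trajectory is $r=x$, $\dot{v}=1/xW$. A solution of Eqs.~(\ref{sys}) with $H>0$ therefore determines $y(v)$ and the 5D metric. The time-time junction condition then follows from the spatial one and the energy balance. Equation (\ref{Ray}) reduces to
\begin{equation}
\dot{H}=-3\sigma(\rho+p)-2U-\dot{\lambda}.
\label{Hdot}
\end{equation}
Adding $\dot{\sigma}=\dot{\lambda}-3H(\rho+p)$ removes the derivative of the tension:
\begin{equation}
\dot{W}=-3W(\rho+p)-2U.
\label{Wdot}
\end{equation}
Hence $W$ decreases as long as $y\geq0$.

We shall express the solution through
\begin{align}
B(x)&=x^{-4}\int_{x}^{\infty}s^{4}d\lambda(s)=\delta+\varepsilon,\\
\varepsilon(x)&=4x^{-4}\int_{x}^{\infty}s^{3}\delta(s)\,ds.
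\end{align}
These functions obey $\sigma+B=1+\rho+\varepsilon$. The constant $W_{\infty}=1+\sqrt{L}$ obeys $W_{\infty}^{2}+b=2W_{\infty}$.

On an eternal admissible solution, $y$ decreases to a limit $y_{\infty}\geq0$. Then $U\rightarrow0$ and $W\rightarrow W_{\infty}$, so $W\geq W_{\infty}$ at all times. Consequently
\begin{equation}
y=\Phi[y]\equiv y_{\infty}+\int_{x}^{\infty}s^{4}\left(\sigma+H[y]\right)d\lambda,
\label{fix}
\end{equation}
where $H[y]=(\sigma^{2}-b+2y/x^{4})^{1/2}$, and
\begin{equation}
y\geq y^{(0)}\equiv y_{\infty}+W_{\infty}x^{4}B.
\end{equation}

Now fix any $y_{\infty}\geq0$. Let $\mathcal{Y}$ be the set of bounded continuous functions $y\geq y^{(0)}$ on $[1,\infty)$, which is complete in the supremum norm. For $y\in\mathcal{Y}$ the radicand of $H[y]$ is at least
\begin{equation}
\sigma^{2}-b+2W_{\infty}B=(W_{\infty}-\sigma)^{2}+2W_{\infty}(\rho+\varepsilon).
\label{rad}
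\end{equation}
Thus $H[y]$ is real and $\sigma+H[y]\geq W_{\infty}$, which gives $\Phi[y]\geq y^{(0)}$. Also $\Phi[y]$ is bounded, because $\sigma$ and $H[y]$ are bounded and $J_{4}<\infty$. So $\Phi$ maps $\mathcal{Y}$ into itself.

Since $\sigma\geq\lambda$ and $B\geq\delta$, the left side of Eq.~(\ref{rad}) is at least $\lambda^{2}-b+2\delta=L+\delta^{2}$. Hence $H[y]\geq\sqrt{L}$, and for $y_{1},y_{2}\in\mathcal{Y}$
\begin{equation}
\left|\Phi[y_{1}]-\Phi[y_{2}]\right|(x)\leq L^{-1/2}\int_{x}^{\infty}|y_{1}-y_{2}|\,d\lambda.
\end{equation}
Iterating, with $\int_{x}^{\infty}\delta^{j}d\lambda=\delta^{j+1}/(j+1)$, we get
\begin{equation}
\left|\Phi^{j}[y_{1}]-\Phi^{j}[y_{2}]\right|\leq\frac{L^{-j/2}\delta^{j}}{j!}\sup|y_{1}-y_{2}|.
\end{equation}
Some power of $\Phi$ is therefore a contraction. Equation (\ref{fix}) has exactly one solution in $\mathcal{Y}$, the uniform limit of $\Phi^{j}[y^{(0)}]$. It has $y\geq0$, and $H$ is bounded between positive constants. It is thus admissible and eternal, and exists for infinite proper time. This completes the proof of (B).

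We call the solution with $y_{\infty}=0$ \emph{critical} and denote its initial mass by $y_{*}$. Solutions of Eqs.~(\ref{sys}) cannot cross while $H>0$. One with initial mass $y_{c}>y_{*}$ stays above the critical solution and has larger $H$, so it is eternal and admissible. Its excess mass does not increase, and by uniqueness it does not tend to zero. An eternal admissible solution with $y_{c}<y_{*}$ would stay below the critical one and have $y_{\infty}=0$, contradicting uniqueness. We conclude:

\medskip
\noindent\textbf{(C)} \emph{If $J_{4}<\infty$, the eternal admissible solutions of Eqs.~(\ref{sys}) are exactly those with $y_{c}\geq y_{*}$. The 5D mass tends to zero for $y_{c}=y_{*}$, while $0<y_{\infty}\leq y_{c}-y_{*}$ for $y_{c}>y_{*}$. For $y_{c}<y_{*}$, either $H$ tends to zero or $y$ turns negative at a finite scale factor.}
\medskip

The expansion rate of these solutions can be located without iteration. Put $U_{0}=2y_{\infty}/x^{4}$. Since $W$ is decreasing and exceeds $1$, Eq.~(\ref{fix}) gives
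\begin{equation}
U_{0}+2B\leq U\leq U_{0}+2WB.
\label{Ubounds}
\end{equation}
Define $\mathcal{H}>0$ by $\mathcal{H}^{2}=(\sigma+B)^{2}-b+U_{0}$, that is,
\begin{equation}
\mathcal{H}^{2}=L+2(\rho+\varepsilon)+(\rho+\varepsilon)^{2}+\frac{2y_{\infty}}{x^{4}}.
\label{calH}
\end{equation}
Because $U=b+W^{2}-2W\sigma$, the upper bound in Eq.~(\ref{Ubounds}) is equivalent to $(H-B)^{2}\leq\mathcal{H}^{2}$. The lower bound gives
\begin{equation}
H^{2}\geq\mathcal{H}^{2}-2B(\rho+\varepsilon)+B^{2}\geq(\mathcal{H}-B)^{2},
\end{equation}
where we used $\mathcal{H}\geq\rho+\varepsilon$. Hence:

\medskip
\noindent\textbf{(D)} \emph{Every eternal admissible solution of Eqs.~(\ref{sys}) obeys, for all $x\geq1$,}
\begin{equation}
|H-\mathcal{H}|\leq B.
\label{err}
\end{equation}

Equation (\ref{calH}) is the Friedmann equation of a brane with \emph{constant} tension, containing an additional positive density $\varepsilon$. Both $\varepsilon$ and $B$ dilute at least as fast as radiation. On these solutions the varying tension therefore cannot imitate dark matter in the expansion rate.

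At birth $\sigma=R$ and $B=J_{4}\geq1$, so for the critical solution $W\leq\sigma+B+\mathcal{H}\leq2(R+J_{4})$. Equation (\ref{fix}) then gives
\begin{equation}
(1+\sqrt{L})J_{4}\leq y_{*}\leq2J_{4}(R+J_{4}).
\end{equation}
In particular $U>2$ at birth, and $f=x^{2}(b-U)$ is negative there. As $U$ decreases to zero, $f$ changes sign once. Every eternal admissible brane in this setting is thus born inside the 5D white-hole region and later emerges from it.

Finally, let the fluid be a mixture of dust and radiation, and let $\lambda_{N}$ be non-increasing, as it is for Eq.~(\ref{power}). Equations (\ref{sys}) and (\ref{Hdot}) give
\begin{equation}
\frac{\ddot{x}}{x}=\lambda(\lambda-\rho-3p)-\rho(2\rho+3p)-b-U-H\lambda_{N}.
\end{equation}
This is negative at birth and tends to $L>0$. If it is non-negative at some instant, then $\lambda>\rho+3p$ there, and the first term increases from then on. The second term increases strictly. The remaining terms do not decrease, since $U$, $H$ and $\lambda_{N}$ are non-negative and non-increasing. Thus $\ddot{x}$ stays positive afterwards:

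\medskip
\noindent\textbf{(E)} \emph{For dust and radiation and a law concave in $\ln a$, every eternal admissible solution of Eqs.~(\ref{sys}) has exactly one transition from deceleration to acceleration.}

\section{The linear law and its replacement}

For $\lambda=1-1/x$ the moment $J_{\gamma}$ diverges for all $\gamma\geq1$. By (A), no eternal admissible solution exists for a fluid with $p\geq-2\rho/3$, however energy is exchanged with the fifth dimension.

In the VAdS5 model the failure is explicit. Since $W\geq\lambda$, Eqs.~(\ref{sys}) give $dy/dx\leq-x(x-1)\leq-(x-1)^{2}$, and so
\begin{equation}
y\leq y_{c}-\tfrac{1}{3}(x-1)^{3}.
\end{equation}
If the expansion lasts, the mass crosses zero with non-zero slope by $x=1+(3y_{c})^{1/3}$. For the value $y_{c}=10^{34}$ of Ref.~\cite{Eot} this is $x\approx3.1\times10^{11}$. If the expansion is eternal, $y\leq y_{c}$ bounds $W$, so $y=O(x^{3})$. Then $U\rightarrow0$, $W\rightarrow W_{\infty}$ and
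\begin{equation}
y\sim-\tfrac{1}{3}(1+\sqrt{L})\,x^{3}.
\end{equation}
The brane approaches de Sitter expansion, but it faces a naked singularity of unbounded negative mass. The continuation by AdS5 proposed in Ref.~\cite{Eot} requires the tension to freeze when $y=0$. It is the critical solution of a truncated law, not a solution of the E\"{o}tv\"{o}s law.

Even a truncated linear law is severely constrained. Suppose that it holds, with an admissible flat solution and $p\geq0$, from redshift $1$ until today, $x=x_{0}\gg1$. Equation (\ref{growth}) with $\gamma=3$ gives $2/x_{0}\lesssim\frac{2}{3}|\dot{H}|$ at redshift $1$. The observed expansion has $|\dot{H}|\approx3.6H_{0}^{2}\mathcal{T}^{2}$ there, where the Hubble constant obeys $H_{0}\mathcal{T}<H_{0}\ell\lesssim10^{-30}$. Hence
\begin{equation}
x_{0}\gtrsim10^{60},\qquad T_{c}\gtrsim10^{47}\ \text{GeV},
\end{equation}
far above the Planck scale. The example of Ref.~\cite{Eot} has $x_{0}=10^{11}$ and escapes this bound because its $L=4\times10^{-8}$ corresponds to $\ell\sim1$ Mpc.

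Equation (\ref{growth}) also constrains every other law. At nucleosynthesis $\dot{H}=-2H^{2}$ and the Hubble rate is about $1\,\mathrm{s}^{-1}$. On an eternal admissible brane with $p\geq0$ this gives $\delta\leq\frac{4}{3}H^{2}\lesssim10^{-25}$. The coupling $\kappa^{2}$ can have grown since then by at most this fraction.

Consider now the laws (\ref{power}) with $\nu>4$, to which (C)--(E) apply. For them
\begin{equation}
\varepsilon=\frac{4x^{-\nu}}{\nu-4},\qquad B=\frac{\nu x^{-\nu}}{\nu-4}.
\end{equation}
We compare the critical solution with the Randall--Sundrum rate $H_{\rm RS}=(L+2\rho+\rho^{2})^{1/2}$. Squaring shows that $H_{\rm RS}\leq\mathcal{H}\leq H_{\rm RS}(1+\varepsilon/\rho)$, and clearly $H_{\rm RS}\geq\rho$. If the radiation density is $R_{r}x^{-4}$, Eq.~(\ref{err}) yields
\begin{equation}
\left|\frac{H}{H_{\rm RS}}-1\right|\leq\frac{\varepsilon+B}{\rho}
\leq\frac{\nu+4}{(\nu-4)R_{r}}\left(\frac{T}{T_{c}}\right)^{\nu-4}.
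\label{dev}
\end{equation}
As an example take $\nu=6$, $R_{r}=1$ and $T_{c}=3$ TeV. With about 100 relativistic degrees of freedom, $\lambda_{lt}\approx3\times10^{3}$ TeV$^{4}$, above the laboratory bound of $139$ TeV$^{4}$ quoted in Ref.~\cite{Eot}. In the idealization $T\propto1/a$, the deviation (\ref{dev}) is below $10^{-12}$ for all $T\leq1$ MeV. For $y_{c}>y_{*}$, the only new term in Eq.~(\ref{calH}) is ordinary dark radiation.

It remains to find the final state of the 5D space-time. Since $dv/dx=1/(x^{2}HW)$, with $H\geq\sqrt{L}$ and $W>1$, the whole history of the brane occupies a finite range $v<v_{\infty}$. The coordinate $v$ cannot decrease along future-directed causal curves, so $v=v_{\infty}$ is the event horizon of the brane. The radiation density in the chart (\ref{Vaidya}) is proportional to
\begin{equation}
-\frac{dy}{dv}=\nu HW^{2}x^{5-\nu},
\end{equation}
and $HW^{2}$ has a positive limit. At the horizon this density diverges for $4<\nu<5$, has a non-zero limit for $\nu=5$, and vanishes for $\nu>5$.

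The curvature of the metric (\ref{Vaidya}) contains only $y$ and $dy/dv$. For $\nu>5$, the critical solution can therefore be continued by $y=0$ for $v\geq v_{\infty}$, with continuous curvature at all $r>0$. The 5D space-time becomes exactly AdS5 at a finite retarded time, and the tension law holds throughout the life of the brane.

\section{Concluding Remarks}

Whether a growing brane tension can be sustained is decided by a single moment of the tension law. With a conserved fluid the condition is $\int a^{4}d\lambda<\infty$. Within the class (\ref{adm}), neither spatial curvature, nor an asymmetric embedding, nor a different choice of 5D matter can relax it. When it holds, the flat symmetric VAdS5 model already provides solutions, and we have classified all its eternal admissible ones.

The linear law of Ref.~\cite{Eot} violates the condition, but the scenario proposed there survives. The laws $1-(T/T_{c})^{\nu}$ with $\nu>5$ retain the E\"{o}tv\"{o}s form near $T_{c}$. They give a birth at zero tension, a cosmological term that changes sign, one transition to acceleration and, for the critical mass, an AdS5 end state. They do so with a TeV-scale critical temperature and a standard expansion history from nucleosynthesis onward.

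Our analysis concerns homogeneous backgrounds with a prescribed tension law. It does not cover 5D fields with negative normal pressure, such as a scalar dominated by its potential. The microscopic origin of the exponent $\nu$ and the behavior of perturbations remain open.

\end{document}
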